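\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\barBun}{\overline{\mathrm{Bun}}}
\newcommand{\Vin}{\mathrm{Vin}}
\newcommand{\VinBun}{\mathrm{VinBun}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\BA}{\mathbb A}
\newcommand{\BD}{\mathbb D}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
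\newcommand{\CP}{\mathcal P}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\bt}{\underset{\Bun_T}{\boxtimes}}
\newcommand{\tT}{\underset{\Bun_T}{\times}}

\begin{document}

\title[Monodromy and Eisenstein series for $\VinBun_G$]{Monodromy and Eisenstein series for the principal degeneration of the space of parabolic $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the principal Drinfeld-Lafforgue-Vinberg degeneration of the moduli stack of $G$-bundles with parahoric level structure at finitely many points, and more generally that of an arbitrary Iwahori Hecke correspondence. We determine the associated graded of the weight-monodromy filtration on its nearby cycles. The case without marked points is a theorem of Schieder.

Each marked point contributes a representation of the Lefschetz-$\slt$ in addition to Schieder's Picard-Lefschetz oscillators. We identify it with a multiplicity space in a geometric Eisenstein series on the projective line with two marked points, so that monodromy corresponds to the relative hard Lefschetz theorem. For the stack of parabolic bundles itself it is the intersection cohomology of a semi-infinite Richardson variety. The proof rests on a filtration of the nearby cycles by products of costandard and standard sheaves on Drinfeld's compactifications.
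\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and overview}

Let $X$ be a smooth projective curve and $G$ a reductive group. The Vinberg semigroup of $G$ gives rise to the Drinfeld-Lafforgue-Vinberg degeneration $\VinBun_G$ of the moduli stack $\Bun_G$. Its singularities were studied by Schieder in \cite{Sch1}, \cite{Sch2}, \cite{Sch3}. The main theorem of \cite{Sch3} concerns the principal direction of this degeneration. It expresses the associated graded of the nearby cycles through the IC-sheaves of Drinfeld's compactifications and through certain sheaves on spaces of divisors, the \emph{Picard-Lefschetz oscillators}, which are built from the roots of the Langlands dual group.

Campbell \cite{C} proved a parallel result for Whittaker sheaves, and Sakellaridis and Wang \cite{SW} studied nearby cycles for degenerations of spherical varieties. L.~Chen \cite{Ch} showed that a local version of the nearby cycles of $\VinBun_G$, on the affine Grassmannian or on the affine flag variety, is the unit of a duality between semi-infinite categories. As far as we know, the monodromy filtration has not been determined in the presence of level structure.

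The present article extends the main theorem of \cite{Sch3} in two ways at once. We allow arbitrary parahoric level structures at finitely many points, and we replace the diagonal of the moduli stack by an arbitrary Iwahori Hecke correspondence at these points. Already for $G=\SL_2$ the answer involves irreducible representations of the Lefschetz-$\slt$ of every dimension, attached to the marked points.

\subsection{The principal degeneration with level structure}

Fix a finite set $S\subset X$. Let $\Bun_{G,S}$ be the stack of \emph{parabolic $G$-bundles}, i.e., of $G$-bundles with a full flag at each point of $S$. Let $\CW$ be the affine Weyl group. Each $w\in\CW^S$ defines a closed Hecke correspondence over $\Bun_{G,S}\times\Bun_{G,S}$, and $w=1$ gives the diagonal $\Bun_{G,S}$. The Vinberg semigroup degenerates these correspondences over $\BA^1$. We write $\Psi_w$ for the nearby cycles of the IC-sheaf.

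Drinfeld's compactifications $\barBun_B$ and $\barBun_{B^-}$ also have versions with flags and poles at $S$. They carry simple perverse sheaves $\IC_a$ and $\IC^-_b$ indexed by $a,b\in\CW^S$. A point of each of the two compactifications, together with a divisor in the space $X^\theta$ of effective coweight-valued divisors of degree $\theta$, determines a point of the special fiber of the degeneration. We denote this map by $\bar f_\theta$.

\subsection{Main theorem about nearby cycles}

The contribution of a marked point is described by a different curve, namely $\BP^1$ with the marked points $0$ and $\infty$. The parabolic bundles of degree zero on it are indexed by $\CW$, and we write $\IC^w$ for the corresponding simple perverse sheaves. A pair $a,b\in\CW$ defines a compactified Eisenstein series, which decomposes as
$$\Eis_{a,b}\ \cong\ \bigoplus_{w\in\CW} M^w_{a,b}\otimes\IC^w .$$
The graded vector spaces $M^w_{a,b}$ are representations of $\slt$ by the relative hard Lefschetz theorem. For $w,a,b\in\CW^S$ we take the tensor product over $S$. Let $\CF_\theta$ denote the Picard-Lefschetz oscillator on $X^\theta$.

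\begin{thmA}
For every $w\in\CW^S$ there is an isomorphism
$$\gr\Psi_w\ \cong\ \bigoplus_{(a,b)}\ \bigoplus_\theta\ M^w_{a,b}\otimes\bar f_{\theta,*}\Bigl(\IC_a\bt\bigl(\CF_\theta\boxtimes\IC^-_b\bigr)\Bigr)$$
of perverse sheaves with an action of the Lefschetz-$\slt$. The pairs $(a,b)$ are taken up to simultaneous translation. For $w=1$ the space $M^1_{a,b}$ is the intersection cohomology of the product over $x\in S$ of the semi-infinite Richardson varieties $R_{a_x,b_x}$.
\end{thmA}

The variety $R_{a,b}$ is a projective variety of quasimaps $\BP^1\to G/B$ with Schubert conditions at $0$ and $\infty$. For $G=\SL_2$ it is a projective space. Taking for $w$ the longest element of a finite standard parabolic subgroup of $\CW^S$ gives the result for the corresponding parahoric level. Taking $S=\varnothing$ gives \cite[Thm.~3.3.3]{Sch3}, which is not used in our proof. We treat neither deeper level structures nor the non-principal directions of the degeneration.

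\subsection{A filtration of the nearby cycles}

The geometric part of the proof is a statement about $\Psi_1$ itself. Let $W$ be the finite Weyl group. Let $\nabla_c$ and $\Delta^-_c$ be the $*$-extension and the $!$-extension from the strata which define $\IC_c$ and $\IC_c^-$.

\begin{thmB}
The perverse sheaf $\Psi_1$ has a filtration whose subquotients are the sheaves $\bar f_{0,*}(\nabla_c\boxtimes_{\Bun_T}\Delta^-_c)$, one for each $c\in W^S$ and each connected component of $\Bun_T$.
\end{thmB}

We prove this with a $\BG_m$-action on local models which preserves each fiber of the degeneration. On the generic fiber the support of the sheaf has no fixed points, so the hyperbolic restriction of the nearby cycles vanishes. Braden's theorem was applied to the nearby cycles of the Vinberg degeneration before, in \cite{Ch}. The resulting filtration resembles the Wakimoto filtration of central sheaves in \cite{AB}.

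To pass from Theorem B to Theorem A we use Lusztig's periodic Hecke module \cite{Lu}. Its relation to Drinfeld's compactification was found by Feigin, Finkelberg, Kuznetsov and Mirkovi\'c \cite{FFKM}; see also \cite{ABBGM}. Lusztig's inversion formula is what matches the multiplicities in the nearby cycles with those in the Eisenstein series.

\subsection{Structure of the article}

Section \ref{s:rec} introduces the moduli stacks and the periodic module. Section \ref{s:st} contains the precise statements. In Section \ref{s:loc} we construct local models and prove Theorem B. In Section \ref{s:ic} we compute the classes of the sheaves $\IC_a$ and the characters of the spaces $M^w_{a,b}$. Theorem A is deduced in Section \ref{s:pf}.

\subsection{Conventions and notation}

\subsubsection{Sheaves}
We work over the algebraic closure $k$ of a finite field over which $X$, the points of $S$, and a split form of $G$ are defined. Sheaves are mixed $\Ql$-Weil sheaves, a square root of the Tate twist is fixed, and IC-sheaves are pure of weight $0$. Nilpotents in structure sheaves are ignored. The symbol $\boxtimes_{\Bun_T}$ denotes the $*$-restriction of an exterior product to a fiber product over $\Bun_T$, shifted by $[-\dim\Bun_T]$ and twisted by $(-\frac12\dim\Bun_T)$.

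\subsubsection{Grothendieck groups}
For a stack $Y$, let $K(Y)$ be the inverse limit of the Grothendieck groups of mixed complexes on its open substacks of finite type. For an ind-stack we take the union over closed substacks. Our stacks are locally quotients of schemes by $\mathrm{GL}_n$. Hence, by Chebotarev's theorem, a class is determined by its stalks at closed points, which are virtual Frobenius modules. By the \emph{weights} of such a module we mean the weights of its eigenvalues. We put
$$v=\bigl[\Ql[1](\tfrac12)\bigr],\qquad\text{so that}\qquad -v=\bigl[\Ql(\tfrac12)\bigr].$$
Thus $v$ has weight $-1$, Verdier duality $\BD$ sends $v$ to $v^{-1}$, and $H^*_c(\BA^1)$ has class $v^{-2}$.

\subsubsection{The group}
As in \cite{Sch3} we assume that $[G,G]$ is simply connected. We fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$. Let $\check\Lambda$ be the coweight lattice, $\check Q$ the coroot lattice, and $\check\Lambda^{pos}$ the monoid spanned by the set $\check R^+$ of positive coroots. Let $w_0$ be the longest element of $W$. Elements of $\CW=W\ltimes\check Q$ are written $uz^\nu$ with $u\in W$ and $\nu\in\check Q$, and are represented in $G(k(\!(z)\!))$. The simple reflections and the length function $l$ of $\CW$ are those of the Iwahori subgroup $I$ which is the preimage of $B$.

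\section{Recollections -- The degeneration and the periodic module}\label{s:rec}

\subsection{The principal degeneration}

We refer to \cite[Sec.~2, 4.1]{Sch3} for the facts in this subsection. Let $\Vin\to\BA^1$ be the restriction of the Vinberg semigroup to the principal line, with coordinate $t$ and canonical section $\Fs(t)$. The group $G$ acts on it on both sides, and $\Fs(t)$ commutes with $T$. For $t\neq0$ the fiber is $G\,\Fs(t)$, and $\Fs(t)$ normalizes $G$, $B$ and $B^-$. The fiber over $0$ is the affine closure of its open orbit
$$(G/N\times G/N^-)/T\ \cong\ G\,\Fs(0)\,G,\qquad(g_2,g_1)\mapsto g_2\,\Fs(0)\,g_1^{-1}.$$

The stack $\VinBun_G^{princ}$ classifies two $G$-bundles $E_1,E_2$, a point $t\in\BA^1$, and a section $\varphi$ of the twist of the fiber $\Vin_t$ by $E_2$ on the left and $E_1$ on the right, which lies generically in the open orbit. For $\theta=\sum n_i\check\alpha_i\in\check\Lambda^{pos}$ put $X^\theta=\prod X^{(n_i)}$. A geometric point of the special fiber is the same as a $B$-reduction $F$ of $E_2$, a $B^-$-reduction $F^-$ of $E_1$, a divisor $D\in X^\theta$ for some $\theta$, and an isomorphism of $T$-bundles $F_T\cong F^-_T(D)$. We call $D$ the \emph{defect divisor}.

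\subsection{Level structures}

\subsubsection{The degeneration of the Hecke stack}
Let $\CV\to\BA^1$ be the ind-stack obtained by the following changes. The bundles $E_1,E_2$ are equipped with flags $\ell_1,\ell_2$ at the points of $S$. The section $\varphi$ may have poles at $S$, but the induced isomorphism of $G/[G,G]$-bundles has to extend to an isomorphism on $X$. Let $\CV_0$ be the special fiber. The closed substack $\CV^+$ where $\varphi$ has no poles is a $(G/B\times G/B)^S$-bundle over $\VinBun_G^{princ}$.

Let $t\neq0$ and $x\in S$. Choose a local coordinate $z$ at $x$, and trivialize both bundles near $x$ so that the flags become $B$. Then $\varphi\,\Fs(t)^{-1}$ lies in $Iw_xI$ for a well-defined $w_x\in\CW$. For $w\in\CW^S$ let $\CH_w\subset\CV|_{t\ne0}$ be the closure of the locus with these invariants. It is the product of $\BG_m$ with the usual closed Hecke correspondence. In particular,
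$$\CH_1=\{\varphi\text{ has no poles and }\varphi(\ell_1)=\ell_2\}\ \cong\ \Bun_{G,S}\times\BG_m .$$

\subsubsection{Drinfeld's compactifications}
A point of $\barBun_B$ is a triple $(E,L,\kappa)$ of a $G$-bundle, a $T$-bundle, and a section $\kappa$ of the associated twist of the affine closure $\overline{G/N}$ which lies generically in $G/N$; see \cite{BG1}. Let $\CB$ be the ind-stack obtained by giving $E$ flags at $S$ and allowing $\kappa$ to have poles at $S$, with the same condition on $G/[G,G]$-bundles as above.

At $x\in S$ the section $\kappa$ defines an element of
$$I\,\backslash\, G(k(\!(z)\!))\,/\,N(k(\!(z)\!))\,T(k[\![z]\!]),$$
represented by a unique $a_x\in\CW$. We call $a=(a_x)\in\CW^S$ the \emph{position} of $\kappa$. Let $\CB_a$ be the locally closed substack where the position is $a$ and where $\kappa$ lies in $G/N$ on all of $X\smallsetminus S$. It is a bundle of Schubert cells over $\Bun_B$. Its inclusion into $\CB$ is affine, because $\Bun_B\to\barBun_B$ is affine \cite[Prop.~3.3.1]{FGV}. We write $\Delta_a$, $\nabla_a$, $\IC_a$ for the $!$-extension, the $*$-extension and the intermediate extension of $\IC_{\CB_a}$.

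Replacing $N$ by $N^-$ we obtain $\CB^-$, $\CB^-_b$, $\Delta_b^-$ and $\IC^-_b$. Right multiplication by $w_0$ identifies $\CB^-$ with $\CB$ and $\CB^-_b$ with $\CB_{bw_0}$.

The group $\check Q^S$ acts on $\CB$ and $\CB^-$ by $L\mapsto L(-\sum\nu_xx)$. This changes a position $a$ into $az^\nu$, and we call it \emph{translation}. Similarly, $L\mapsto L(-D)$ defines maps $X^\theta\times\CB\to\CB$, which are finite on the substacks with bounded poles.

\subsubsection{The strata maps}\label{ss:f}
The formula $\varphi=g_2\,\Fs(0)\,g_1^{-1}$ defines maps
$$\bar f_\theta:\ \CB\tT\bigl(X^\theta\times\CB^-\bigr)\longrightarrow\CV_0 ,$$
where the $T$-bundles $L$ and $L^-$ of the two outer factors are identified by $L\cong L^-(D)$. These maps are invariant under simultaneous translation.

As in \cite[Sec.~2.4]{Sch3}, they are finite once the poles are bounded and $\deg L$ is fixed. Indeed, they are quasi-finite because a divisor has finitely many decompositions into effective divisors. In the valuative criterion, $\kappa$, $\kappa^-$ and $D$ extend by properness. The identification of the $T$-bundles then extends because $\varphi$ lies generically in the open orbit on the closed fiber.

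\subsection{The periodic module}

\subsubsection{The Hecke algebra}\label{ss:hecke}
Let $\mathbf H$ be the Hecke algebra of $\CW$ over $\BZ[v^{\pm1}]$. It has the standard basis $H_y$, with $(H_s+v)(H_s-v^{-1})=0$ for simple $s$, the bar involution, and the Kazhdan-Lusztig basis $C_w=\sum_yh_{y,w}(v)H_y$. Here $h_{w,w}=1$, $h_{y,w}\in v\BZ[v]$ for $y\neq w$, and $C_s=H_s+v$.

For $x\in S$ and a simple reflection $s$, let $\mathrm{pr}_s$ be the $\BP^1$-fibration which replaces the Iwahori structure at $x$ by the parahoric structure of type $s$. The usual Hecke operators $C_s=v\,\mathrm{pr}_s^*\mathrm{pr}_{s,*}$ make $K(\Bun_{G,S})$, $K(\CB)$ and $K(\CV)$ into left modules over $\mathbf H^{\otimes S}$. On $\CV$ we always modify $E_2$. We have $\BD(hF)=\bar h\,\BD F$.

\subsubsection{Periodic and generic polynomials}
Put $d(uz^\nu)=l(u)-\langle2\rho,\nu\rangle$. Then $d(sa)=d(a)\pm1$ for simple $s$, and $d(aw_0)=l(w_0)-d(a)$. The \emph{periodic module} $\CP$ is the free $\BZ[v^{\pm1}]$-module with basis $A_a$, $a\in\CW$. It carries commuting actions of $\mathbf H$ and $\check Q$ given by
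\begin{equation}\label{e:per}
C_sA_a=A_{sa}+v^{\,d(sa)-d(a)}A_a,\qquad A_a\,z^\nu=A_{az^\nu}.
\end{equation}
Let $\mathbf e=\sum_{u\in W}v^{\,l(w_0)-l(u)}A_u$. The following results are due to Lusztig \cite{Lu} and S.-i.~Kato \cite{Ka}; see \cite[Thm.~4.3, 6.1, 6.3]{So}. Our element $a$ corresponds to the alcove $a^{-1}w_0A^+$ of \cite{So}.

\begin{proposition}[Lusztig, Kato]\label{p:lu}
\leavevmode
\begin{itemize}
\item[(a)] There is a submodule $\CP^\circ\subset\CP$ which contains $\mathbf e$ and is stable under translations. It has an involution $P\mapsto\overline P$ which is semilinear over the bar involution of $\mathbf H$, commutes with translations, and fixes $\mathbf e$.
\item[(b)] The module $\CP^\circ$ has a basis over $\BZ[v^{\pm1}]$ of self-dual elements $P_c=\sum_ap_{a,c}A_a$ with $P_{cz^\nu}=P_cz^\nu$ and $p_{c,c}=1$. For $a\ne c$ the polynomial $p_{a,c}$ lies in $v\BZ[v]$ and vanishes unless $d(a)<d(c)$.
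\item[(c)] Define the generic polynomials $q_{a,c}$ by the formal series
$$Q_c\ =\ P_c\prod_{\beta\in\check R^+}(1-v^2z^\beta)^{-1}\ =\ \sum_aq_{a,c}A_a ,$$
and put $q^-_{c,a}=q_{cw_0,aw_0}$. Then $\sum_yp_{y,c}(-v)\,q^-_{y,a}(v)=\delta_{a,c}$.
\end{itemize}
\end{proposition}

In (c) the usual signs have been absorbed into the variable, using $p_{y,c}(-v)=(-1)^{d(c)-d(y)}p_{y,c}(v)$. By translation invariance, (c) is an identity between square matrices of size $|W|$ over a commutative ring of formal series. So the inverse is two-sided:
\begin{equation}\label{e:inv}
A_c\ =\ \sum_aq^-_{c,a}(-v)\,P_a .
\end{equation}
We put $A^-_a=A_{aw_0}$, $P^-_a=P_{aw_0}$ and $Q^-_a=Q_{aw_0}$. For elements of $\CW^S$ we use the same notation in $\CP^{\otimes S}$; the polynomials are then products over $S$.

\section{Statements -- Main theorem about nearby cycles}\label{s:st}

\subsection{Recollections about nearby cycles}

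Let $\Psi$ be the nearby cycles functor at $t=0$, shifted and twisted by $[-1](-\frac12)$ so that it is t-exact and self-dual. We put
$$\Psi_w=\Psi(\IC_{\CH_w}).$$
We will see that its monodromy is unipotent. The logarithm of the monodromy defines the monodromy filtration. It acts on $\gr\Psi_w$ as the lowering operator of an action of $\slt$, the \emph{Lefschetz-$\slt$}. By Gabber's theorem \cite[Sec.~5]{BB}, the summand $\gr_i\Psi_w$ of Cartan weight $i$ is pure of weight $i$.

\subsection{Picard-Lefschetz oscillators}

For a local system $\mathcal E$ on $X$, let $\Lambda^{(n)}(\mathcal E)$ be the sign-isotypic part of the direct image of $\mathcal E^{\boxtimes n}$ on $X^{(n)}$. A Kostant partition $\CK$ of $\theta$ is an expression $\theta=\sum_{\beta\in\check R^+}n_\beta\beta$. We put $|\CK|=\sum n_\beta$ and let $i_\CK:\prod_\beta X^{(n_\beta)}\to X^\theta$ be the addition map. Let $V=\Ql(\frac12)\oplus\Ql(-\frac12)$ be the standard representation of $\slt$, viewed as a constant sheaf on $X$. Following \cite[Sec.~3.2]{Sch3}, the Picard-Lefschetz oscillator is
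$$\CF_\theta\ =\ \bigoplus_\CK\ i_{\CK,*}\Bigl(\underset{\beta}{\boxtimes}\ \Lambda^{(n_\beta)}(V)[n_\beta](\tfrac{n_\beta}2)\Bigr).$$
It is a perverse sheaf with an action of $\slt$, and its summand of Cartan weight $i$ is pure of weight $i$.

\subsection{Eisenstein series on the projective line}\label{ss:eis}

\subsubsection{The multiplicity spaces}
In this subsection the curve is $\BP^1$, with coordinate $z$ and marked points $0$ and $\infty$. At $\infty$ we use the Iwahori subgroup $I^-\subset G(k[\![z^{-1}]\!])$ which is the preimage of $B^-$. It defines the same simple reflections in $\CW$ as $I$ does. We say that $\kappa$ has position $a$ at $\infty$ if it lies in the $I^-$-orbit of $a$, in a trivialization in which the flag at $\infty$ is $B^-$.

By the Birkhoff decomposition, the points of the neutral component of $\Bun_{G,\{0,\infty\}}$ are indexed by $y\in\CW$. Here $y$ is the transition function from the chart at $0$ to the chart at $\infty$. The stratum of $y$ has codimension $l(y)$, and its automorphism group is connected. Let $\IC^y$ be the IC-sheaf of its closure.

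For $a,b\in\CW$ let $\CB_{(b,a)}$ be the stratum with position $b$ at $0$ and position $a$ at $\infty$. Let $\overline\CB{}^{\,0}_{(b,a)}$ be the closure of its component where $\deg L=0$. The forgetful map $\bar p$ from this closure to $\Bun_{G,\{0,\infty\}}$ is projective. By the decomposition theorem \cite{BBD},
$$\Eis_{a,b}\ :=\ \bar p_*\,\IC_{\overline\CB{}^{\,0}_{(b,a)}}\ \cong\ \bigoplus_{w\in\CW}M^w_{a,b}\otimes\IC^w$$
for finite-dimensional graded vector spaces $M^w_{a,b}$. The relative hard Lefschetz theorem makes $M^w_{a,b}$ a representation of $\slt$, whose Cartan weights are the cohomological degrees. It is unchanged by simultaneous translation of $a$ and $b$.

\subsubsection{Semi-infinite Richardson varieties}
The open point $y=1$ is the trivial bundle with the flags $B$ and $B^-$. Let $R_{a,b}$ be the fiber of $\bar p$ over it. For $a=uz^\mu$ and $b=u'z^\nu$ it is the closure, in Drinfeld's space of quasimaps, of the set of maps $\BP^1\to G/B$ of degree $\mu-\nu$ which send $0$ into $Bu'B/B$ and $\infty$ into $B^-uB/B$. It is either empty or a projective variety of dimension $d(b)-d(a)$. These are the Richardson varieties of the semi-infinite flag manifold, studied by Syu Kato in \cite{Kat}. Since the point $y=1$ is open,
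$$M^1_{a,b}\ =\ H^*(R_{a,b},\IC_{R_{a,b}}).$$

\subsection{The main theorem}

We return to an arbitrary pair $(X,S)$. For $w,a,b\in\CW^S$ put $M^w_{a,b}=\bigotimes_{x\in S}M^{w_x}_{a_x,b_x}$. In the next statement this representation is placed in cohomological degree $0$, and its summand of Cartan weight $i$ is regarded as a sum of copies of $\Ql(-\frac i2)$.

\begin{theorem}\label{t:main}
Let $w\in\CW^S$. The monodromy of $\Psi_w$ is unipotent, and there is an isomorphism of perverse sheaves over $k$
$$\gr\Psi_w\ \cong\bigoplus_{(a,b)\in(\CW^S\times\CW^S)/\check Q^S}\ \ \bigoplus_{\theta\in\check\Lambda^{pos}}M^w_{a,b}\otimes\bar f_{\theta,*}\Bigl(\IC_a\bt\bigl(\CF_\theta\boxtimes\IC^-_b\bigr)\Bigr).$$
It carries the action of the Lefschetz-$\slt$ to the diagonal action on $M^w_{a,b}$ and $\CF_\theta$. The sum is locally finite. As Weil sheaves, the two sides have isomorphic semisimplifications.
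\end{theorem}

The precise form of Theorem B is as follows. A superscript $\lambda\in\check\Lambda$ denotes restriction to the locus $\deg L=\lambda$.

\begin{theorem}\label{t:fil}
On every open substack of finite type of $\CV^+\cap\CV_0$, the perverse sheaf $\Psi_1$ has a finite filtration with subquotients
$$\bar f_{0,*}\bigl(\nabla_c\bt\Delta^-_c\bigr)^\lambda,\qquad\lambda\in\check\Lambda,\quad c\in W^S,$$
each occurring once. The inertia group preserves the filtration and acts trivially on the subquotients.
\end{theorem}

\subsubsection{Parahoric level}
Choose a standard parahoric subgroup at each $x\in S$, and let $w_x$ be the longest element of its Weyl group. The definition of $\CV$ makes sense for bundles with these level structures, since $\varphi$ is only given on $X\smallsetminus S$. The ind-stack $\CV$ is smooth and proper with connected fibers over its parahoric version, and $\CH_w$ is the preimage of the diagonal. Pullback along such a map is fully faithful on perverse sheaves and commutes with $\gr\Psi$. So Theorem \ref{t:main} for this $w$ describes $\gr\Psi$ for the degeneration of the stack of parahoric bundles.

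\subsubsection{The example $G=\SL_2$}
Here $d$ is a bijection $\CW\to\BZ$. The variety $R_{a,b}$ is $\BP^n$ with $n=d(b)-d(a)$, and is empty if $n<0$. Thus $M^1_{a,b}$ is the irreducible representation of dimension $n+1$.

The case $n=2$ can be seen in coordinates. Near a marked point take
$$\varphi=\begin{pmatrix}z-\zeta&\xi\\-\eta&0\end{pmatrix},\qquad t=\xi\eta .$$
Let $\ell_1$ be spanned by the vector $(p,1)$, and let $\ell_2$ be the kernel of the covector $(1,r)$. The condition $\varphi(\ell_1)\subset\ell_2$ at $z=0$ reads $\xi=p(\zeta+r\eta)$. The node $t=\xi\eta$ therefore becomes the triple point $t=p\,\eta\,(\zeta+r\eta)$, whose nearby cycles contain a Jordan block of size $3$.

\section{Proofs I --- Local models}\label{s:loc}

In this section we prove Theorem \ref{t:fil}. We work inside $\CV^+$ throughout.

\subsection{Construction of local models}

\subsubsection{The definition}
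We add flags to the local models of \cite{Sch2} and \cite[Sec.~4]{Sch3}. The open Bruhat locus of $\Vin$ is the image of the open embedding
$$N^-\times T\times\BA^1\times N\longrightarrow\Vin,\qquad(n^-,h,t,n)\mapsto n^-h\,\Fs(t)\,n .$$
For every dominant weight $\omega$ the function $\omega(h)$ extends to $\Vin$, and the Bruhat locus is the set where all these functions are invertible.

Fix $u=(u_2,u_1)\in W^S\times W^S$. Let $Y_{rel}(u)$ classify a point of $\CV^+$ together with a $B^-$-reduction $\mathsf R_2$ of $E_2$ and a $B$-reduction $\mathsf R_1$ of $E_1$. We require that, relative to these reductions, $\varphi$ lies generically in the Bruhat locus, $\ell_2$ lies in the cell $B^-u_2B/B$, and $\ell_1$ lies in the cell $Bu_1B/B$. The zeros of the functions $\omega(h)$ define a map $\pi$ to $\bigsqcup_\theta X^\theta$. Let $Y^\theta(u)$ be the part over $X^\theta$, with a trivialization of the $T$-bundle of $\mathsf R_1$ added to the data. We write $Y^\theta$ for the same space without flags. It is a scheme of finite type, and its defect-free locus is smooth over $\BA^1$; see \cite{Sch2} and \cite[Sec.~4, 5.7]{Sch3}.

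At a point of the special fiber we have, by \cite[Cor.~4.4.1]{Sch3},
\begin{equation}\label{e:pi}
\pi\ =\ D_2+D+D_1 .
\end{equation}
Here $D$ is the defect divisor. The effective divisors $D_2$ and $D_1$ measure the failure of transversality of $F$ to $\mathsf R_2$ and of $F^-$ to $\mathsf R_1$.

\subsubsection{Description by loops}\label{ss:loops}
The Bruhat locus is a $B^-\times N$-torsor over $\BA^1$. Hence all data are canonically trivialized away from the divisor $\pi$ and from $S$. Let $\widehat\CO$ be the completed ring of $X$ along $\pi$ and $S$, let $\widehat\CK$ be the corresponding ring of Laurent series, and let $h\in T(\widehat\CK)$ be an equation of $\pi$. Let $N_u^-\subset N^-(\widehat\CO)$ and $N_u\subset N(\widehat\CO)$ be the stabilizers of the flags $u_2B$ and $u_1B$. By Beauville-Laszlo gluing, the fiber of $Y^\theta(u)$ over $(\pi,t)$ is
$$\bigl\{(n^-,n)\in N_u^-\backslash N^-(\widehat\CK)\times N(\widehat\CK)/N_u\ :\ n^-h\,\Fs(t)\,n\in\Vin(\widehat\CO)\bigr\},$$
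and likewise in families. This has three consequences.

\begin{itemize}
\item[(i)] The scheme $Y^\theta(u)$ is closed in an ind-scheme which is ind-affine over $X^\theta\times\BA^1$. So it is affine over $X^\theta\times\BA^1$.
\item[(ii)] Over the open subset of $X^\theta\times X^{\theta'}$ where the second divisor is disjoint from the first and from $S$, the pullback of $Y^{\theta+\theta'}(u)$ is $Y^\theta(u)\times_{\BA^1}Y^{\theta'}$.
\item[(iii)] Locally in the smooth topology on $X^\theta\times\Bun_T$, the stack $Y_{rel}(u)$ is isomorphic to $Y^\theta(u)\times\Bun_T$. Indeed, only the restriction of the $T$-bundle to $\widehat\CO$ enters the description, and it is locally trivial.
\end{itemize}

\subsubsection{A $\BG_m$-action}\label{ss:action}
Let $s\in\BG_m$ act on $(n^-,n)$ by conjugation with $2\check\rho(s)^{-1}$. Since $T$ commutes with $h\,\Fs(t)$, this is an action on $Y^\theta(u)$ over $X^\theta\times\BA^1$. It contracts $n^-$ to the unit coset as $s\to0$, and it contracts $n$ to the unit coset as $s\to\infty$. The attractor and the fixed locus are therefore the closed subschemes
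$$Y^{att}=\{n=1\},\qquad Y^{fix}=\{n^-=n=1\}.$$
Let $\CH_Y\subset Y^\theta(u)|_{t\neq0}$ be the closed subscheme where $\varphi(\ell_1)=\ell_2$. It is stable under $\BG_m$.

\begin{lemma}\label{l:hyp}
Assume that $\theta\neq0$ or $u_1\ne u_2$. Then the $*$-restriction of $\Psi(\Ql{}_{,\CH_Y})$ to $Y^{att}|_{t=0}$ has zero $!$-restriction to $Y^{fix}|_{t=0}$.
\end{lemma}

\begin{proof}
The composite of the two restrictions is Braden's hyperbolic restriction \cite{Br}. By \cite[Thm.~3.3]{Ri} it commutes with nearby cycles, for $\BG_m$-equivariant complexes on a scheme with a locally linearizable action over the base. Our action is locally linearizable by (i). So it suffices to show that $\CH_Y$ contains no fixed point.

At a fixed point with $t\neq0$ the element $h\,\Fs(t)$ lies in $G(\widehat\CO)\Fs(t)$. This forces $\theta=0$. The flags are then $u_2B$ and $u_1B$, and $\varphi=\Fs(t)$ fixes $u_1B$. Thus the point lies in $\CH_Y$ only if $u_1=u_2$.
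\end{proof}

\subsection{Comparison with the degeneration}

\subsubsection{A partition of the special fiber}\label{ss:part}
For $\lambda\in\check\Lambda$ and $c\in W^S$ let $V_{\lambda,c}\subset\CV^+\cap\CV_0$ be the locus where $F^-$ has degree $\lambda$ and position $c$. Let $\Sigma_{\lambda,c}\subset V_{\lambda,c}$ be the locus where moreover $D=0$ and $F$ has position $c$.

Consider the finite map $\bar f_0$ on the part of its source where there are no poles and $\deg L=\lambda$. At a point of its image we have $\deg F^-\leq\lambda$, with equality exactly if $\kappa^-$ has no defect. So the preimage of $V_{\lambda,c}$ is $(\CB^+\times_{\Bun_T}\CB^-_c)^\lambda$, where $\CB^+\subset\CB$ is the substack without poles. This preimage maps bijectively to $V_{\lambda,c}$ on geometric points, since the defect of $\kappa$ has to be $D$. Hence $V_{\lambda,c}$ is locally closed, and
\begin{equation}\label{e:homeo}
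\bar f_0:\ \bigl(\CB^+\tT\CB^-_c\bigr)^\lambda\longrightarrow V_{\lambda,c}
\end{equation}
is a universal homeomorphism. It carries $(\CB_c\times_{\Bun_T}\CB^-_c)^\lambda$ to $\Sigma_{\lambda,c}$. On the boundary of $V_{\lambda,c}$ either $\deg F^-$ is smaller, or it is the same and the flags $\ell_1$ lie in a smaller Schubert cell.

\begin{lemma}\label{l:red}
Let $E$ be a $G$-bundle, and let Borel reductions of its fibers be given at the points of a finite set $S'\subset X$. Then they extend to a section $\sigma$ of the flag bundle of $E$ with $H^1(X,\sigma^*\mathcal T(-S))=0$, where $\mathcal T$ is the relative tangent bundle.
\end{lemma}

\begin{proof}
We use the argument of Drinfeld and Simpson \cite{DS}. Trivialize $E$ on an open subset containing $S'$ so that all given reductions become one point $o\in G/B$. Choose a map $\BP^1\to G/B$ of degree $2\check\rho$ sending $\infty$ to $o$, and a map $X\to\BP^1$ of large degree $m$ sending $S'$ to $\infty$. Their composite defines a section $\sigma$ on the open subset, which extends to $X$. The degree of $\sigma$ differs from $2m\check\rho$ by an amount bounded in terms of $E$ and the trivialization. So for large $m$ the bundle $\sigma^*\mathcal T$ is filtered by line bundles of large degree.
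\end{proof}

\begin{lemma}\label{l:chart}
Let $p$ be a $k$-point of $V_{\lambda,c}$, with defect divisor $D\in X^\theta$. Let $c'\in W^S$ be the position of $F$, and put $u=(c'^{-1},c^{-1})$. Then there are a scheme $Z$ and smooth maps over $\BA^1$
$$\CV^+\ \xleftarrow{\ \alpha\ }\ Z\ \xrightarrow{\ \beta\ }\ Y^\theta(u)$$
such that $\alpha^{-1}(\CH_1)=\beta^{-1}(\CH_Y)$ and $\alpha^{-1}(V_{\lambda,c})=\beta^{-1}(Y^{att}|_{t=0})$, and such that some point of $Z$ maps to $p$ and to a point of $Y^{fix}$. The two maps respect the defect divisor and the positions of $F$ and $F^-$.
\end{lemma}

\begin{proof}
Let $S'$ be a non-empty finite set containing $S$ and the support of $D$. At each $x\in S'$ choose a maximal torus in the Borel subgroup $F_x$; for $x\in S$ choose it to fix $\ell_{2,x}$ as well. Let $\mathsf R_{2,x}$ be the Borel subgroup opposite to $F_x$ with respect to this torus. Define $\mathsf R_{1,x}$ in the same way from $F_x^-$ and $\ell_{1,x}$. Extend both to global reductions by Lemma \ref{l:red}.

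This gives a point of $Y_{rel}(u)$ over $p$. The vanishing of $H^1$ says that near this point the space of reductions is smooth over the space of their values at $S$. Therefore $Y_{rel}(u)\to\CV^+$ is smooth there.

By \eqref{e:pi} we have $\pi=D+D'$, with $D'$ disjoint from $S'$. Let $\theta'$ be the degree of $D'$. By (iii) and (ii), a smooth neighborhood $Z$ of our point maps smoothly to $Y^\theta(u)\times_{\BA^1}Y^{\theta'}$. The image of the point in $Y^{\theta'}$ is defect-free. So after shrinking $Z$ the projection $\beta$ to $Y^\theta(u)$ is smooth. It does not change the data near $S$ or near the defect. This gives the assertions about $\CH_1$, the defect divisor and the positions.

In the special fiber of $Y^\theta(u)$ the reduction $F^-$ is $n^{-1}B^-$. It is transversal to $\mathsf R_1$ everywhere if and only if $n\in N(\widehat\CO)$. In that case its position is $c$ if and only if $n\in N_u$, because the cells $Nu_1B/B$ and $N^-u_1B/B$ meet only in $u_1B$. Thus $Y^{att}|_{t=0}$ is the locus where $D_1=0$ and $F^-$ has position $c$.

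On the special fiber of $Z$, the degree of $F^-$ is the sum of $\deg\mathsf R_1$ and the degrees of the divisors $D_1$ of the two factors. The first summand is locally constant. So is the contribution of the factor $Y^{\theta'}$, since on the defect-free locus $F^-$ varies in a family. After shrinking $Z$, the condition $\deg F^-=\lambda$ therefore says that $D_1=0$ in the factor $Y^\theta(u)$. This proves the assertion about $V_{\lambda,c}$.

In particular $n=1$ at the image of our point. The same argument for $F$ and $\mathsf R_2$ gives $n^-=1$.
\end{proof}

\subsection{The filtration}

\begin{proposition}\label{p:res}
The $*$-restriction of $\Psi_1$ to $V_{\lambda,c}$ is the $*$-extension of $\IC_{\Sigma_{\lambda,c}}$, with trivial action of inertia.
\end{proposition}

\begin{proof}
Let $p\in V_{\lambda,c}$ and apply Lemma \ref{l:chart}. If $p\notin\Sigma_{\lambda,c}$, then $\theta\neq0$ or $u_1\neq u_2$. By smooth base change and Lemma \ref{l:hyp}, the costalk at $p$ of $\Psi_1|^*_{V_{\lambda,c}}$ vanishes. So this complex is the $*$-extension of its $!$-restriction to $\Sigma_{\lambda,c}$.

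If $p\in\Sigma_{\lambda,c}$, the local model is $\BA^1\times N^-u_1B/B\times Nu_1B/B$. The closure of $\CH_Y$ in it is $\BA^1\times\{(u_1B,u_1B)\}$, since $\Fs(t)$ preserves both cells and they meet in one point. Hence near $p$ the closure of $\CH_1$ is smooth over $\BA^1$, with special fiber $\Sigma_{\lambda,c}$. So $\Psi_1$ equals $\IC_{\Sigma_{\lambda,c}}$ in a neighborhood of $\Sigma_{\lambda,c}$, and inertia acts trivially on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fil}]
The map $\CB^-_c\to\Bun_T$ is smooth. By smooth base change, \eqref{e:homeo} identifies the complex of Proposition \ref{p:res} with $(\nabla_c\boxtimes_{\Bun_T}\IC_{\CB_c^-})^\lambda$. Its extension by zero to $\CV_0$ is therefore $\bar f_{0,*}(\nabla_c\boxtimes_{\Bun_T}\Delta^-_c)^\lambda$. This complex is perverse, as it is obtained from a perverse sheaf by direct images under two affine embeddings and a finite map.

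An open substack of finite type meets finitely many of the $V_{\lambda,c}$. By \ref{ss:part} they can be ordered so that every initial segment has open union. The extensions by zero of $\Psi_1$ from these open sets form a filtration in the derived category. Its graded pieces are the perverse sheaves just described, so it is a filtration by perverse subsheaves.
\end{proof}

\section{Proofs II --- IC-sheaves and Eisenstein series}\label{s:ic}

\subsection{Classes on spaces of divisors}

Addition of divisors makes $\prod_\theta K(X^\theta)$ a commutative ring. It acts on $K(\CB)$ and $K(\CB^-)$ by adding defect. We denote both operations by $\star$. They commute with $\BD$, and the action commutes with Hecke operators and translations. Summing over the Kostant partitions of all $\theta$, put
$$\mathsf U=\sum_\CK v^{2|\CK|}\,[i_{\CK,*}\Ql],\qquad
\Omega=\sum_\CK\Bigl[i_{\CK,*}\,\underset\beta\boxtimes\,\Lambda^{(n_\beta)}(\Ql)[n_\beta](n_\beta)\Bigr],\qquad\Upsilon=\BD\Omega .$$
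These classes appear in \cite{BG2}.

\begin{lemma}\label{l:conf}
We have $\Omega\star\mathsf U=1$ and $\Upsilon\star\Omega=\sum_\theta[\CF_\theta]$.
\end{lemma}

\begin{proof}
All the classes are $\star$-products over $\beta\in\check R^+$, so it is enough to treat one coroot. The trace function of $\Lambda^{(n)}(\Ql)[n]$ is the M\"obius function on effective divisors. This gives the first identity. The second follows from
$$\Lambda^{(n)}(\mathcal E\oplus\mathcal E')=\bigoplus_{i+j=n}\mathrm{add}_*\bigl(\Lambda^{(i)}(\mathcal E)\boxtimes\Lambda^{(j)}(\mathcal E')\bigr)$$
applied to $V(\frac12)=\Ql(1)\oplus\Ql$.
\end{proof}

We use the computation of the IC-sheaf of $\barBun_B$ in \cite{BFGM} in the following form; see also \cite[Sec.~5.3]{Sch3}. If $j$ is the inclusion of $\Bun_B$, then
\begin{equation}\label{e:bfgm}
[\IC_{\barBun_B}]\ =\ \mathsf U\star[j_!\,\IC_{\Bun_B}].
\end{equation}

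\subsection{The classes of the sheaves $\IC_a$}

The next proposition is a form of the computation in \cite{FFKM}. We include a proof, since we need it for Weil sheaves, an arbitrary curve, and several marked points. Define a $\BZ[v^{\pm1}]$-linear map
$$\iota:\ \CP^{\otimes S}\longrightarrow K(\CB),\qquad\iota(A_a)=\mathsf U\star[\Delta_a].$$

\begin{proposition}\label{p:ic}
The map $\iota$ commutes with Hecke operators and translations, and $\iota(P_c)=[\IC_c]$. On the stratum $(X\smallsetminus S)^\theta\times\CB_a$ where the position is $a$ and the defect outside $S$ has degree $\theta$, this class restricts to
\begin{equation}\label{e:stalk}
q_{a,c}(v)\cdot\mathsf U^\theta\boxtimes[\IC_{\CB_a}],
\end{equation}
where $\mathsf U^\theta$ is the component of $\mathsf U$ on $X^\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1: equivariance.} This is clear for translations. Let $s$ be a simple reflection at a point of $S$ with $d(sa)=d(a)+1$. A fiber of $\mathrm{pr}_s$ which meets $\CB_a\cup\CB_{sa}$ consists of a point of $\CB_a$ and an affine line in $\CB_{sa}$. Hence
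$$C_s[\Delta_a]=[\Delta_{sa}]+v[\Delta_a],\qquad C_s[\Delta_{sa}]=[\Delta_a]+v^{-1}[\Delta_{sa}],$$
in agreement with \eqref{e:per}.

\emph{Step 2: duality.} We claim that $\BD\iota(P)=\iota(\overline P)$ for all $P\in(\CP^\circ)^{\otimes S}$. By \eqref{e:bfgm}, $\iota(\mathbf e^{\otimes S})$ is the class of the IC-sheaf of $\CB^+$, so it is self-dual. Thus the claim holds on the submodule $\CP'$ generated by $\mathbf e^{\otimes S}$ under Hecke operators and translations.

The module $\CP^{\otimes S}$ is free of rank $|W^S|$ over the domain $\BZ[v^{\pm1}][\check Q^S]$, and $\CP'$ has full rank in it. To see this we may put $v=1$. Then $\CP'$ contains the elements $\sum_uA_uz^{u^{-1}\mu}$ for all $\mu\in\check Q^S$, and these have full rank by the linear independence of characters. So $f\,\CP^{\otimes S}\subset\CP'$ for some non-zero $f$ in this domain. Applying the claim to $fP$ gives
$$\bar f\cdot\bigl(\BD\iota(P)-\iota(\overline P)\bigr)=0 ,$$
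where $\bar f$ is obtained from $f$ by $v\mapsto v^{-1}$.

The class in parentheses has bounded poles. So its stalks along the translates of a given point form a formal series in $z^\nu$ supported in a translate of the positive cone. The coefficients are virtual Frobenius modules, and these form a torsion-free $\BZ[v^{\pm1}]$-module. Comparing lowest terms shows that multiplication by $\bar f$ is injective on such series. This proves the claim.

\emph{Step 3: stalks.} The stalks of $\mathsf U$ are multiplicative for disjoint divisors. The stalk at $\mu x$, for $x\in S$, is the coefficient of $z^\mu$ in $\prod_\beta(1-v^2z^\beta)^{-1}$. Hence $\iota(P_c)$ restricts to \eqref{e:stalk}, by the definition of $q_{a,c}$.

\emph{Step 4: weights.} The class $\mathcal E=\iota(P_c)-[\IC_c]$ is self-dual and vanishes on $\CB_c$. Suppose that $\mathcal E\neq0$, and let $C$ be an irreducible component of its support. A general point of $C$ lies outside $\CB_c$. So the stalk of $\IC_c$ there lies in degrees $<-\dim C$, and by purity it has weights $<-\dim C$.

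Suppose that a general point of $C$ has position $a$ and has $m$ distinct defect points outside $S$. Let $\delta$ be the dimension of the relevant component of $\CB_a$. Then $\dim C\leq\delta+m$. The stalk of \eqref{e:stalk} has weights $\leq-\delta-2m$, and the inequality is strict if $a\ne c$. Since $m>0$ or $a\neq c$, these weights are also $<-\dim C$.

So on a smooth dense open subset of $C$ the class $\mathcal E$ is a non-zero virtual local system with weights $<-\dim C$. Its Verdier dual has weights $>-\dim C$. This contradicts self-duality.
\end{proof}

\begin{corollary}\label{c:std}
For $c\in\CW^S$ we have locally finite expansions
$$[\nabla_c]=\sum_aq^-_{c,a}(-v^{-1})\ \Upsilon\star[\IC_a],\qquad[\Delta^-_c]=\sum_bq_{c,b}(-v)\ \Omega\star[\IC^-_b].$$
\end{corollary}

\begin{proof}
Apply $\Omega\star\iota$ to \eqref{e:inv}. This is allowed because the translation parts of the elements $a$ which occur are bounded below, and on a substack of finite type the positions are bounded above. By Lemma \ref{l:conf} we obtain $[\Delta_c]=\sum_aq^-_{c,a}(-v)\,\Omega\star[\IC_a]$. Verdier duality gives the first formula. The identification of $\CB^-_b$ with $\CB_{bw_0}$ gives the second.
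\end{proof}

\subsection{The characters of the multiplicity spaces}

We now take the curve $\BP^1$ with the conventions of Subsection \ref{ss:eis}. The Chevalley involution composed with $z\mapsto z^{-1}$ is the identity on $\CW$, and it carries the pair $(I^-,N)$ to $(I,N^-)$. So Proposition \ref{p:ic} applies with $A^-_a$, $P^-_a$, $q^-_{c,a}$ in place of $A_a$, $P_a$, $q_{c,a}$ at the point $\infty$.

Define Laurent polynomials $g^a_{w,c}$ by $C_wP_c=\sum_ag^a_{w,c}(v)P_a$, and put
\begin{equation}\label{e:m}
m_{a,b}(v)=\sum_cq^-_{c,a}(v^{-1})\,q_{c,b}(v),\qquad m^w_{a,b}(v)=\sum_cg^a_{w,c}(-v)\,m_{c,b}(v).
\end{equation}
The first sum is finite because its two factors bound the translation part of $c$ from opposite sides. The second is finite by translation invariance.

For $F\in K(\Bun_{G,\{0,\infty\}})$ let $F_y$ be its stalk at $y$ divided by $v^{\dim y}$, where $\dim y$ is the dimension of the stratum of $y$. Thus $[\Eis_{a,b}]_1$ is the class of $H^*(R_{a,b},\IC)$. The next lemma is the semi-infinite version of the known formula for the intersection cohomology of a Richardson variety; see for instance \cite{Pr}.

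\begin{lemma}\label{l:rich}
We have $[\Eis_{a,b}]_1=m_{a,b}(v)$.
\end{lemma}

\begin{proof}
The point $y=1$ maps smoothly to $\Bun_{G,\{0,\infty\}}$. So Proposition \ref{p:ic} computes the class of $\IC_{R_{a,b}}$. Let $R^\circ_{c,b}\subset R_{c,b}$ be the open subset where the position at $\infty$ is exactly $c$. By \eqref{e:stalk}, the restriction of $[\IC_{R_{a,b}}]$ to the locus with position $c$ at $\infty$ is $q^-_{c,a}(v)\,[\IC_{R^\circ_{c,b}}]$. Therefore
$$[\Eis_{a,b}]_1=\sum_cq^-_{c,a}(v)\,\bigl[H^*_c(R^\circ_{c,b},\IC)\bigr].$$

Let $s\in\BG_m$ act on quasimaps by $\kappa(z)\mapsto2\check\rho(s)^{-1}\kappa(s^{-m}z)$, with $m$ large. This action is linear in Pl\"ucker coordinates and preserves positions. As $s\to0$ it contracts $I^-$ to $T$. So it contracts $R^\circ_{c,b}$ to the single quasimap $\kappa=c$, which has position $c$ at both marked points. By the contraction principle, $H^*_c(R^\circ_{c,b},\IC)$ is the costalk of $\IC_{R_{c,b}}$ at this point. This also holds if $R_{c,b}$ is empty.

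Since $R_{c,c}$ is a point, \eqref{e:stalk} shows that the stalk there has class $q_{c,b}(v)$. So the costalk has class $q_{c,b}(v^{-1})$, and $[\Eis_{a,b}]_1=m_{a,b}(v^{-1})$. This equals $m_{a,b}(v)$ by Poincar\'e duality.
\end{proof}

Let $\tau$ be the ring anti-automorphism of $\mathbf H$ with $\tau(v)=-v$ and $\tau(H_y)=H_y^{-1}$. It commutes with the bar involution, and $\tau(C_s)=C_s-v-v^{-1}$. The following lemma restates the fact that the stalks of the sheaves $\IC^y$ are given by inverse Kazhdan-Lusztig polynomials; compare \cite[Sec.~5]{KL}.

\begin{lemma}\label{l:coef}
For $w,y\in\CW$ we have $\bigl(\tau(C_w)[\IC^y]\bigr)_1=\delta_{w,y}$, where $\mathbf H$ acts at $\infty$.
\end{lemma}

\begin{proof}
Let $l(sx)>l(x)$. The fiber of $\mathrm{pr}_s$ through $x$ consists of an affine line of bundles of type $x$ and one bundle of type $sx$. So $(C_sF)_x=F_{sx}+v^{-1}F_x$, i.e., $(H_s^{-1}F)_x=F_{sx}$. By induction $(H_x^{-1}F)_1=F_x$ for all $x\in\CW$. Hence
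$$\bigl(\tau(C_w)[\IC^y]\bigr)_1=\sum_xh_{x,w}(-v)\,[\IC^y]_x .$$
The first factor of each term has negative weights unless $x=w$, and the second has negative weights unless $x=y$. So the sum differs from $\delta_{w,y}$ by a class with negative weights. It is self-dual, because $\tau(C_w)$ and $\IC^y$ are self-dual and the point $1$ is open. So the difference is zero.
\end{proof}

\begin{proposition}\label{p:char}
The dimension of the summand of $M^w_{a,b}$ of Cartan weight $-i$ is the coefficient of $v^i$ in $m^w_{a,b}(v)$.
\end{proposition}

\begin{proof}
Define a pairing on $\CP$ by $\langle f(v)A_a,\,f'(v)A^-_c\rangle=f(-v)f'(v)\,\delta_{a,c}$. Its second argument may be a formal series. We have $\langle hP,P'\rangle=\langle P,\tau(h)P'\rangle$. It suffices to check this for $h=C_s$ and basis elements. By \eqref{e:per} both sides equal $1$ on $(A_a,A^-_{sa})$, both equal $-v^{\,d(sa)-d(a)}$ on $(A_a,A^-_a)$, and both vanish on all other pairs. Proposition \ref{p:lu}(c) says that $\langle P_c,Q^-_a\rangle=\delta_{a,c}$.

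Write $\tau(C_w)P^-_a=\sum_c\gamma_cP^-_c$. Since $\mathbf H$ commutes with translations, also $\tau(C_w)Q^-_a=\sum_c\gamma_cQ^-_c$. Therefore
$$\gamma_c=\langle P_c,\tau(C_w)Q_a^-\rangle=\langle C_wP_c,Q^-_a\rangle=g^a_{w,c}(-v).$$
The map $\bar p_*$ commutes with Hecke operators. So Proposition \ref{p:ic} gives
$$\tau(C_w)[\Eis_{a,b}]=\sum_cg^a_{w,c}(-v)\,[\Eis_{c,b}].$$
Now take the normalized stalk at $1$. By Lemma \ref{l:coef} the left side gives the class of the multiplicity complex of $\IC^w$ in $\Eis_{a,b}$. By Lemma \ref{l:rich} the right side gives $m^w_{a,b}(v)$. As $\Eis_{a,b}$ is pure of weight $0$, the cohomology of the multiplicity complex in degree $-i$ has weight $-i$. The assertion follows.
\end{proof}

\section{Proofs III --- The nearby cycles theorem}\label{s:pf}

We return to an arbitrary pair $(X,S)$ and abbreviate
$$\mathcal S_{a,\theta,b}\ =\ \bar f_{\theta,*}\Bigl(\IC_a\bt\bigl(\CF_\theta\boxtimes\IC^-_b\bigr)\Bigr).$$
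This complex depends only on the class of $(a,b)$ modulo simultaneous translation.

\subsection{Purity of the summands}

\begin{lemma}\label{l:pure}
The complex $\mathcal S_{a,\theta,b}$ is perverse, and its summand of Cartan weight $i$ is pure of weight $i$.
\end{lemma}

\begin{proof}
After translating the two factors separately we may assume that there are no poles; this only twists the maps to $\Bun_T$. By \cite[Sec.~3]{BFGM}, the stack $\barBun_B$ is the product of a Zastava space with $\Bun_T$, locally in the smooth topology and over $\Bun_T$. As in \ref{ss:loops}(iii), the identification is obtained by trivializing the $T$-bundle near a divisor. If we trivialize it near $S$ as well, the identification extends to flags and preserves positions. So $\IC_a$ is locally the exterior product of an IC-sheaf with $\IC_{\Bun_T}$. The same holds for $\IC_b^-$.

Hence the complex to which $\bar f_{\theta,*}$ is applied is locally the exterior product of $\CF_\theta$ with three IC-sheaves. It is therefore perverse with the asserted weights. Direct image under a finite map preserves both properties.
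\end{proof}

\subsection{The class of the nearby cycles}

\begin{proposition}\label{p:class}
The monodromy of $\Psi_w$ is unipotent, and in $K(\CV_0)$ we have
$$[\Psi_w]\ =\ \sum_{(a,b)}\ \sum_\theta\ m^w_{a,b}(-v)\,[\mathcal S_{a,\theta,b}],$$
where $(a,b)$ runs over $(\CW^S\times\CW^S)/\check Q^S$.
\end{proposition}

\begin{proof}
We first check local finiteness. Choose representatives with $b\in W^S$. By \eqref{e:m}, the translation parts of the elements $a$ with $m^w_{a,b}\neq0$ are bounded below. On a substack of finite type of $\CV_0$, the degrees of $F$ and $F^-$ take finitely many values. This leaves finitely many possibilities for $a$, $\theta$ and $\deg L$. The same remark justifies the rearrangements below.

Let $w=1$. Theorem \ref{t:fil} gives the unipotence, and also
$$[\Psi_1]=\sum_{c\in W^S}\Bigl[\bar f_{0,*}\bigl(\nabla_c\bt\Delta_c^-\bigr)\Bigr].$$
Insert Corollary \ref{c:std}. Adding a divisor to the defect of $\kappa$ or of $\kappa^-$ has the same effect on $\varphi$ as adding it in the middle factor of $\bar f_\theta$. So by proper base change and Lemma \ref{l:conf},
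$$\bar f_{0,*}\Bigl(\bigl(\Upsilon\star[\IC_a]\bigr)\bt\bigl(\Omega\star[\IC^-_b]\bigr)\Bigr)=\sum_\theta[\mathcal S_{a,\theta,b}].$$
Thus
$$[\Psi_1]=\sum_{c\in W^S}\ \sum_{a,b\in\CW^S}\ \sum_\theta\ q^-_{c,a}(-v^{-1})\,q_{c,b}(-v)\,[\mathcal S_{a,\theta,b}].$$
This is a sum over all triples $(a,c,b)$ in $\CW^S$ modulo simultaneous translation. Summing over $c$ first gives the coefficient $m_{a,b}(-v)$, as asserted.

Now let $w$ be arbitrary. Nearby cycles commute with the functors $\mathrm{pr}_s^*\mathrm{pr}_{s,*}$, since $\mathrm{pr}_s$ is smooth and proper over the whole of $\BA^1$. Over $k$, the sheaf $\IC_{\CH_w}$ is up to shift a direct summand of a composite of these functors applied to $\IC_{\CH_1}$. This gives the unipotence. By the theorem of Kazhdan and Lusztig on the stalks of IC-sheaves of Schubert varieties \cite{KL}, we have $[\IC_{\CH_w}]=C_w[\IC_{\CH_1}]$. Hence $[\Psi_w]=C_w[\Psi_1]$.

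The maps $\bar f_\theta$ commute with Hecke modifications of $E_2$. So Proposition \ref{p:ic} gives $C_w[\mathcal S_{c,\theta,b}]=\sum_ag^a_{w,c}(v)\,[\mathcal S_{a,\theta,b}]$. The coefficient of $[\mathcal S_{a,\theta,b}]$ in $[\Psi_w]$ is therefore
$$\sum_cg^a_{w,c}(v)\,m_{c,b}(-v)=m^w_{a,b}(-v).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Recall that $-v$ is the class of $\Ql(\frac12)$. By Proposition \ref{p:char}, $m^w_{a,b}(-v)$ is the class of $M^w_{a,b}$ with the Frobenius action fixed before Theorem \ref{t:main}. So Proposition \ref{p:class} says that the two sides of the theorem have the same class in $K(\CV_0)$. Both are perverse, so their semisimplifications are isomorphic as Weil sheaves.

On both sides the summand of Cartan weight $i$ is pure of weight $i$. For the left side this is Gabber's theorem, and for the right side it is Lemma \ref{l:pure}. So these summands have the same class for each $i$. Pure perverse sheaves are semisimple over $k$ by \cite[Thm.~5.3.8]{BBD}.

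Over $k$, each side is therefore a locally finite direct sum $\bigoplus_{\mathcal L}\mathcal L\otimes H_{\mathcal L}$. Here $\mathcal L$ runs over the simple perverse sheaves and $H_{\mathcal L}$ is a finite-dimensional representation of $\slt$. For each $\mathcal L$ the representations on the two sides have the same character, so they are isomorphic. This gives the required $\slt$-equivariant isomorphism. \qed

\begin{thebibliography}{ABBGM}

\bibitem[AB]{AB} S. Arkhipov, R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[ABBGM]{ABBGM} S. Arkhipov, R. Bezrukavnikov, A. Braverman, D. Gaitsgory, I. Mirkovi\'c, \emph{Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups 10 (2005).

\bibitem[BB]{BB} A. Beilinson, J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16, Part 1 (1993).

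\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[BFGM]{BFGM} A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirkovi\'c, \emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. 8 (2002).

\bibitem[BG1]{BG1} A. Braverman, D. Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150 (2002).

\bibitem[BG2]{BG2} A. Braverman, D. Gaitsgory, \emph{Deformations of local systems and Eisenstein series}, Geom. Funct. Anal. 17 (2008).

\bibitem[C]{C} J. Campbell, \emph{Nearby cycles of Whittaker sheaves on Drinfeld's compactification}, Compos. Math. 154 (2018).

\bibitem[Ch]{Ch} L. Chen, \emph{Nearby cycles on Drinfeld-Gaitsgory-Vinberg interpolation Grassmannian and long intertwining functor}, arXiv:2008.09349.

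\bibitem[DS]{DS} V. Drinfeld, C. Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. 2 (1995).

\bibitem[FFKM]{FFKM} B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirkovi\'c, \emph{Semi-infinite flags. II. Local and global intersection cohomology of quasimaps' spaces}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001).

\bibitem[Ka]{Ka} S.-i. Kato, \emph{On the Kazhdan-Lusztig polynomials for affine Weyl groups}, Adv. Math. 55 (1985).

\bibitem[Kat]{Kat} Syu Kato, \emph{Frobenius splitting of Schubert varieties of semi-infinite flag manifolds}, arXiv:1810.07106.

\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980).

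\bibitem[Pr]{Pr} N. Proudfoot, \emph{The algebraic geometry of Kazhdan-Lusztig-Stanley polynomials}, EMS Surv. Math. Sci. 5 (2018).

\bibitem[Ri]{Ri} T. Richarz, \emph{Spaces with $\BG_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\bibitem[SW]{SW} Y. Sakellaridis, J. Wang, \emph{Intersection complexes and unramified $L$-factors}, arXiv:2009.03943.

\bibitem[Sch1]{Sch1} S. Schieder, \emph{Picard-Lefschetz oscillators for the Drinfeld-Lafforgue-Vinberg degeneration for $\SL_2$}, arXiv:1411.4206.

\bibitem[Sch2]{Sch2} S. Schieder, \emph{Geometric Bernstein asymptotics and the Drinfeld-Lafforgue-Vinberg degeneration for arbitrary reductive groups}, arXiv:1607.00586.

\bibitem[Sch3]{Sch3} S. Schieder, \emph{Monodromy and Vinberg fusion for the principal degeneration of the space of $G$-bundles}, arXiv:1701.01898.

\bibitem[So]{So} W. Soergel, \emph{Kazhdan-Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory 1 (1997).

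\end{thebibliography}

\end{document}
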